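# On the global dimension of the Doty coalgebras

Claude

*Autonomous unpublished manuscript*

## Abstract

The Doty coalgebra $D_{n,p}$ is the coefficient space of the $n$-fold tensor power of the truncated symmetric algebra of the natural $\mathrm{GL}_n$-module in characteristic $p$. We show that it has infinite global dimension whenever $p$ is odd, $n>1$ and $n\equiv1 \bmod p$. On the other hand, we show that it is quasi-hereditary in all degrees less than $np$, and in every degree when $n=3$. Our description of the case $n=3$ disproves a conjecture of Heaton.

## 1 Introduction

Let $K$ be an algebraically closed field of characteristic $p>0$ and put $t=p-1$. Let $E$ be the natural module for $\mathrm{GL}_n(K)$. The truncated symmetric algebra $\bar S(E)$ is the quotient of the symmetric algebra $S(E)$ by the ideal generated by the $p$th powers of the elements of $E$. The *Doty coalgebra*
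$$D_{n,p}=\bigoplus_{r=0}^{n^2t}D_{n,p}(r)$$
is the coefficient space of $\bar S(E)^{\otimes n}$. Tensor products of truncated symmetric powers were studied by Doty and Walker, [6], see also [13, Chapter 4], and their composition factors by Donkin and Geranios, [5].

Let $\pi$ be the set of partitions of $r$ with at most $n$ parts and with first part at most $nt$. Then $D_{n,p}(r)$ is contained in the coalgebra $A(\pi,r)$ dual to the generalised Schur algebra defined by $\pi$. Whenever
$$D_{n,p}(r)=A(\pi,r),\tag{$*$}$$
the Doty coalgebra is quasi-hereditary in degree $r$, and so has finite global dimension in that degree.

Motivated by a conjecture of Doty, Heaton investigated in [9] whether the Doty coalgebras are quasi-hereditary and of finite global dimension. She obtained positive answers for $p=2$, for $n=2$, for $r<p$, and for $n=3$ when $r\le 3p-1$ or $r\geq 6p-8$. She conjectured that, for $n=3$ and the remaining degrees, $D_{3,p}(r)$ is not of the form $A(\sigma,r)$ for any saturated set $\sigma$. The degrees $r\le nt$, where $A(\pi,r)$ is the dual of the ordinary Schur algebra, were studied by Fang, [7], using permanents.

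We show here that the general question has a negative answer, and we settle the case $n=3$. Our results are as follows.

1. For all $n$ and $p$, the equality $(*)$ holds if $r<np$ or $r>n^2t-np$ (Corollary 4.4).
2. If $p$ is odd, $n>1$ and $n\equiv 1 \bmod p$, then $D_{n,p}(np)$ has infinite global dimension (Theorem 6.2).
3. For $n=3$, the equality $(*)$ holds for all $p$ and $r$ (Theorem 7.3).

Thus the bound $np$ cannot be improved in general, and $4$ is the least $n$ for which a Doty coalgebra has infinite global dimension.

Our method is to regard both sides of $(*)$, summed over $r$, as modules for $\mathrm{GL}_{2n}(K)$. This shows that in degrees up to $np$ they can differ only by copies of the $p$th power of the determinant. We detect such a difference by lifting to the integers and computing the $p$th power of Cayley's differential operator modulo $p^3$.

**Remark 1.1.** The abstract of [9] also lists $n=4$, $p=3$ as a case in which $D_{n,p}(r)$ has the form $A(\sigma,r)$ for every $r$. Theorem 6.2 contradicts this for $r=12$. We give the numerical details in Example 6.3. No result of [9] is used in our proofs.

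## 2 Preliminaries

### 2.1 Polynomial modules

Our general references are [10] and [11]. For a dominant weight $\lambda$ of $\mathrm{GL}_n$ we write $\nabla(\lambda)$ for the induced module and $L(\lambda)$ for its simple socle. Put $\rho=(n-1,\ldots,1,0)$. By the linkage principle, [11, II.6], if $L(\mu)$ is a composition factor of $\nabla(\lambda)$ then $\mu+\rho$ and $\lambda+\rho$ have the same sum and the same multiset of residues modulo $p$.

The coalgebra $A(\pi,r)$ is the largest submodule of the space of forms of degree $r$ on $n\times n$ matrices whose composition factors have highest weights in $\pi$. Its dual algebra is quasi-hereditary, with costandard modules $\nabla(\lambda)$, $\lambda\in\pi$, see [4]. By the global dimension of a finite dimensional coalgebra we mean that of its dual algebra.

Each non-zero homogeneous component $\bar S^eE$ of $\bar S(E)$ is simple, see [6]. For $n\ge2$ the module $\bar S^pE$ has highest weight $(t,1,0,\ldots,0)$.

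### 2.2 Products of minors

Let $Z=(z_{ij})$ be an $N\times k$ matrix of indeterminates and write $\partial_{ij}=\partial/\partial z_{ij}$. The groups $\mathrm{GL}_N$ and $\mathrm{GL}_k$ act on $K[Z]$ by row and column operations. Accordingly we speak of row weights and column weights. For a graded space $V$ we write $V(r)$ for the component of degree $r$.

Let $R_a\subseteq K[Z]$ be the span of all products of $a$ minors of $Z$, where the empty minor $1$ is allowed. We use the following consequences of the straightening law, which holds over $\mathbb Z$, see [1] and [3].

(i) The space $R_a$ has a basis of standard bideterminants, and is obtained by base change from the $\mathbb Z$-span of the products of $a$ minors in $\mathbb Z[Z]$.

(ii) For $N=k=n$, the space $R_a(r)$ has a filtration, compatible with the dominance order, with sections $\nabla(\lambda)\otimes\nabla(\lambda)$. There is one section for each partition $\lambda$ of $r$ with at most $n$ parts and $\lambda_1\le a$. Moreover $R_{nt}(r)=A(\pi,r)$.

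(iii) The minors of $Z$ are, up to sign, the maximal minors of $M=\binom{1_k}{Z}$. So $R_a$ is identified with the degree $a$ part of the homogeneous coordinate ring of a Grassmannian. This is the $\mathrm{GL}_{k+N}$-module $\nabla(a^k,0^N)$.

In (iii) we order the coordinates so that an element of row weight $\alpha$ and column weight $\beta$ has weight
$$(a-\beta_k,\ldots,a-\beta_1,\alpha_1,\ldots,\alpha_N).\tag{1}$$
The positive root subgroups outside $\mathrm{GL}_k\times \mathrm{GL}_N$ act by translations of $Z$. Up to sign, the corresponding root vectors and their opposites act by
$$\partial_{ij}\qquad\text{and}\qquad F_{ij}=az_{ij}-\sum_{u,l}z_{uj}z_{il}\partial_{ul}.\tag{2}$$
The second formula is obtained by differentiating $f\mapsto\det(1+YZ)^af(Z(1+YZ)^{-1})$ at $Y=0$.

### 2.3 Cayley's operator

Let $N=k=n$. We write $\det=\det Z$ and $\Omega=\det(\partial_{ij})$. Cayley's identity, see [2], states that
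$$\Omega({\det}^s)=s(s+1)\cdots(s+n-1){\det}^{s-1}.$$

On $\mathbb Q[Z](ns)$ the operator $\Omega^s$ is a linear form invariant under $\mathrm{SL}_n\times\mathrm{SL}_n$. Any such form vanishes on the coefficient space of each simple module other than $\det^s$, and so is determined by its value on $\det^s$. It follows that
$$\Omega^s(\det\cdot\, g)=s(s+1)\cdots(s+n-1)\,\Omega^{s-1}g\tag{3}$$
for all $g$ of degree $n(s-1)$.

## 3 The coefficient functions of the truncated symmetric powers

For $\alpha\in\mathbb N^N$ and $\beta\in\mathbb N^k$ we put
$$m_{\alpha\beta}(Z)=\sum_T z^T/T!\ \in\mathbb Q[Z],$$
where $T$ runs over the matrices of non-negative integers with row sums $\alpha$ and column sums $\beta$. The factorial of a vector or matrix means the product of the factorials of its entries. We have
$$\prod_i\Big(\sum_j z_{ij}y_j\Big)^{\alpha_i}=\sum_\beta\alpha!\,m_{\alpha\beta}\,y^\beta,
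\qquad
\exp\Big(\sum_{i,j}z_{ij}x_iy_j\Big)=\sum_{\alpha,\beta}m_{\alpha\beta}\,x^\alpha y^\beta.\tag{4}$$
In particular $\alpha!\,m_{\alpha\beta}$ has integer coefficients, and by symmetry so has $\beta!\,m_{\alpha\beta}$.

Let $H\subseteq K[Z]$ be the span of the reductions of those $m_{\alpha\beta}$ for which all entries of $\alpha$ and $\beta$ are at most $t$. By (4), $H(e)$ is spanned by the entries of the matrix of $Z$ on $e$th truncated symmetric powers. So, for the column action, $H(e)$ is a sum of copies of $\bar S^e(K^k)$. Note that $H$ contains every polynomial of degree at most $t$ in the variables of a single column.

We write $H^m$ for the span of the products of $m$ elements of $H$. For $N=k=n$ we have
$$D_{n,p}=H^n.$$

Let $X$ be a $k\times N$ matrix of indeterminates. Let $U$ be a $k\times N$ matrix of non-negative integers, with column sums $\alpha$ and row sums $\beta$. We define $u_U,v_U\in\mathbb Z[Z]$ to be the coefficients of $X^U$ in
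$$\det(1+XZ)^{-1}\qquad\text{and}\qquad\det(1+XZ)^t$$
respectively. The first of these series is the alternating sum of the traces of $XZ$ on the symmetric powers (MacMahon's Master Theorem, [12]). So (4) gives
$$u_U=\pm\frac{\alpha!\,\beta!}{U!}\,m_{\alpha\beta}.\tag{5}$$
We call $U$ *small* if all its row and column sums are at most $t$.

The next lemma is closely related to Glynn's formula for the $(p-1)$th power of a determinant, [8].

**Lemma 3.1.** *(i) If $U$ is small then $v_U\equiv u_U \bmod p$. The reductions of these $v_U$ span $H$.*

*(ii) $H^m$ is a $\mathrm{GL}_{k+N}$-submodule of $R_{mt}$.*

*Proof.* Put $d=\det(1+XZ)$. Then $d^t=d^{-1}d^p$, and $d^p\equiv1$ modulo $p$ and the $p$th powers of the entries of $X$. So $v_U\equiv u_U \bmod p$ whenever all entries of $U$ are at most $t$. Part (i) now follows from (5).

If an entry of $U$ exceeds $t$ then $v_U=0$, since $d$ has degree at most one in each entry of $X$. If all entries are at most $t$ but $U$ is not small, then $p$ divides $\alpha!$ or $\beta!$, so $u_U\equiv0$ by (5). Hence $H$ is spanned by all the coefficients of $d^t$. Equivalently, it is spanned by the specialisations of $d^t$ at the matrices $X$ over $K$.

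Let $B=(B_0\,|\,B_1)$ be a $k\times(k+N)$ matrix over $K$. If $B_0$ is invertible then
$$\det(BM)=\det(B_0)\det(1+B_0^{-1}B_1Z).$$
Such matrices are dense, so $H$ is the span of the $\det(BM)^t$ for all $B$. This is a submodule of $R_t$, and (ii) follows. ∎

We may therefore form the $\mathrm{GL}_{k+N}$-module
$$C(m,N,k)=R_{mt}/H^m,$$
which is graded by degree in $Z$. It has the following properties.

* Transposition identifies $C(m,N,k)$ with $C(m,k,N)$, exchanging rows and columns.
* $C(m,N,1)=0$.
* The sum of the column weight spaces of $C(m,N,k)$ with last entry zero is $C(m,N,k-1)$, as one sees by setting the last column of $Z$ equal to zero.

**Lemma 3.2.** *Let $C=C(m,N,k)$ and suppose that $C(r-1)=0$. If $L(\lambda)$ is a composition factor of $C(r)$ for the column action, then*
$$\lambda_k(k-m-\lambda_k)\equiv0 \bmod p.$$

*Proof.* Put $a=mt$ and $E_{jl}=\sum_uz_{uj}\partial_{ul}$. From (2) we obtain
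$$\sum_iF_{ik}\partial_{ik}=(a+k)E_{kk}-\sum_{l=1}^kE_{kl}E_{lk}.$$
The left hand side is zero on $C(r)$, since each term factors through $C(r-1)$. The right hand side acts on a highest weight vector of $L(\lambda)$ as $\lambda_k(a+k-\lambda_k)$. Since $a\equiv-m \bmod p$, the result follows. ∎

If $p=2$ then $\bar S(E)$ is the exterior algebra and $H=R_1$, so $(*)$ always holds. *From now on we assume that $p$ is odd.*

## 4 The degrees up to $np$

We call a $2\times2$ minor a *2-minor*. The first lemma is a case of a known result on products of determinantal ideals, cf. [1, Section 10].

**Lemma 4.1.** *For $0\le s\le a$, the space $R_a(a+s)$ is spanned by products of $s$ 2-minors and $a-s$ variables.*

*Proof.* For a vector space $V$ and $h\geq3$, consider the natural map
$$\textstyle\bigwedge^{h-1}V\otimes\bigwedge^2V\to\bigwedge^hV\otimes V,\qquad
\omega\otimes(x\wedge y)\mapsto(\omega\wedge x)\otimes y-(\omega\wedge y)\otimes x.$$
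In the cokernel, the class of $(\omega'\wedge w\wedge x)\otimes y$ is skew in $w,x$ and symmetric in $x,y$. It is therefore zero, as $p$ is odd. So the map is onto. It follows that the product of a minor of size $h$ and a variable is a linear combination of products of minors of sizes $h-1$ and $2$.

Now take a product of $a$ minors, of degree $a+s$. If one factor is empty then another has size $h\ge2$, and Laplace expansion replaces the sizes $(h,0)$ by $(h-1,1)$. If no factor is empty and one has size $h\ge3$, then another has size $1$, and we replace $(h,1)$ by $(h-1,2)$. Each step decreases the sum of the squares of the sizes, so the process ends with all sizes equal to $1$ or $2$. ∎

**Lemma 4.2.** *Let $i\ne j$. A product of two 2-minors on the columns $i,j$ and $2t-2$ variables from column $j$ belongs to $H(p+1)H(t)$.*

*Proof.* Choose row indices $b_1,\ldots,b_{2p}$, with repetitions allowed, and put $x_c=z_{b_cj}$ and $y_c=z_{b_ci}$. For a subset $S$ of $\{1,\ldots,2p\}$ of size $p+1$, put
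$$g_S=x_1\cdots x_{2p}\sum_{\substack{c,d\in S\\ c<d}}\frac{y_cy_d}{x_cx_d}.$$
This is the product of $\prod_{c\notin S}x_c\in H(t)$ and the coefficient of $\tau^2$ in $\prod_{c\in S}(x_c+\tau y_c)$.

That coefficient has the form $\alpha!\,m_{\alpha\beta}$, where the non-zero entries of $\beta$ are $t$ and $2$. It is zero in $K[Z]$ if some entry of $\alpha$ exceeds $t$, and lies in $H(p+1)$ otherwise. So $g_S\in H(p+1)H(t)$.

Since $p\geq3$, we may fix $S_0\subseteq\{5,\ldots,2p\}$ of size $p-1$. Then
$$\sum_{c\in\{1,2\}}\ \sum_{d\in\{3,4\}}(-1)^{c+d}g_{S_0\cup\{c,d\}}
=(y_1x_2-y_2x_1)(y_3x_4-y_4x_3)\,x_5\cdots x_{2p}.$$
Up to sign, this is the general product in the statement. ∎

**Proposition 4.3.** *Let $1\le k\le m$, let $N$ be arbitrary, and put $C=C(m,N,k)$.*

*(i) If $k<m$ then $C(r)=0$ for $r\le mp$.*

*(ii) If $k=m$ then $C(r)=0$ for $r<mp$, and every column weight of $C(mp)$ is $(p,\ldots,p)$. In particular $\mathrm{SL}_m$ acts trivially on $C(mp)$.*

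*Proof.* We argue by induction on $m$. We may assume that $k\geq2$.

(i) First let $r\le mt$, and let $g$ be a monomial of degree $r$. If $r\le(m-1)t$ then $g\in R_{(m-1)t}$, and so $g\in H^{m-1}\subseteq H^m$ by induction. Otherwise $r>kt$, so $g$ is divisible by a product of $t$ variables from one column. This product lies in $H$, and the quotient lies in $H^{m-1}$ by induction.

Now let $r=mt+s$ with $1\le s\le m$. By Lemma 4.1 it is enough to consider a product $g$ of $s$ 2-minors and $mt-s$ variables. Put $s'=\min(s,k-1)$. We have $mt-s\ge kt-s'$. This is clear if $s'=s$, and otherwise follows from $m(t-1)\ge k(t-1)+1$.

So $g$ has a subproduct consisting of $s'$ 2-minors and $kt-s'$ variables. Its degree lies strictly between $kt$ and $kp$, so it belongs to $H^k$ by induction. In a product of $k$ homogeneous elements of total degree greater than $kt$, some factor has degree at least $p$. Hence
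$$g\in\sum_{e\ge p}H(e)\,R_{(m-1)t}(r-e).$$
By induction each summand lies in $H^m$, except possibly when $k=m-1$, $r=mp$ and $e=p$.

It remains to prove, for $k=m-1$, that $H(p)f\subseteq H^m$ for all $f\in R_{kt}(kp)$. We may take $f$ to be a product of $k$ 2-minors and $kt-k$ variables. By (ii) for $k$ factors, we may assume that $f$ has column weight $(p,\ldots,p)$.

Some column $j$ occurs in at most two of the $k$ minors. We claim that we may also assume that it occurs in at least one. Suppose that it occurs in none. Choose a variable $z_{cj}$ and a minor $z_{ui}z_{bl}-z_{ul}z_{bi}$ among the factors of $f$. Their product is the sum of the successive differences in the sequence
$$z_{ui}z_{bl}z_{cj},\quad z_{uj}z_{bl}z_{ci},\quad z_{ul}z_{bj}z_{ci},\quad z_{ul}z_{bi}z_{cj}.$$
Each non-zero difference is, up to sign, a variable times a 2-minor involving column $j$. This proves the claim.

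Thus the factors of $f$ include a 2-minor on columns $i,j$, for some $i$, and $p-2=t-1$ variables from column $j$. Consider
$$W=\{h\in H(p)\mid hf\in H^m\}.$$
For $\gamma\in\mathrm{SL}_k$ we have $\gamma f-f\in H^k$, by induction. So $W$ is an $\mathrm{SL}_k$-submodule.

Let $h\in H(p)$ have degree $t$ in column $j$ and degree $1$ in column $i$. Since $h\in R_t(t+1)$, it is a combination of products of a 2-minor on columns $i,j$ and $t-1$ variables from column $j$. Lemma 4.2 and induction give
$$hf\in H(p+1)\,R_{kt}(kp-1)\subseteq H^m.$$
So $W$ contains this whole weight space. The weight space generates $H(p)$, which is a sum of copies of the simple module of highest weight $(t,1,0,\ldots,0)$. Hence $W=H(p)$, and (i) is proved.

(ii) Let $r$ be the least degree in which $C$ is non-zero, and suppose that $r\le mp$. Let $L(\lambda)$ be a composition factor of $C(r)$. By (i), with $k=m-1$, we have $\lambda_m>0$. By Lemma 3.2, $p$ divides $\lambda_m$. So $r\geq m\lambda_m\ge mp$, which forces $r=mp$ and $\lambda=(p,\ldots,p)$. ∎

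**Corollary 4.4.** *We have $D_{n,p}(r)=A(\pi,r)$ if $r<np$ or $r>n^2t-np$.*

*Proof.* The first case is Proposition 4.3 (ii), with $N=k=m=n$. By (1), an element of the Weyl group of $\mathrm{GL}_{2n}$ which exchanges the two halves of the coordinates takes degree $r$ to degree $n^2t-r$. This gives the second case. ∎

## 5 A congruence modulo $p^3$

In this section and the next we take $N=k=n\ge2$. We define
$$\theta=\theta_n:\mathbb Z[Z](np)\to\mathbb Z,\qquad \theta(f)=\Omega^pf.$$
Modulo $p$, the operator $\Omega^p$ is a signed sum of products of the operators $\partial_{ij}^p$, and these act as zero. So all values of $\theta$ are divisible by $p$.

**Lemma 5.1.** *Let $U_1,\ldots,U_n$ be small matrices whose entries have total sum $np$. Put $u_i=u_{U_i}$ and $v_i=v_{U_i}$.*

*(i) $\theta(u_1\cdots u_n)$ is divisible by $p^2$. For a suitable choice of the $U_i$ it is not divisible by $p^3$.*

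*(ii) $\theta(v_1\cdots v_n)\equiv(1-n)\,\theta(u_1\cdots u_n) \bmod p^3$.*

*Proof.* (i) By (5), $u_i$ is a multiple of some $m_{\alpha^i\beta^i}$ by a unit of $\mathbb Z_{(p)}$. Let $P$ and $Q$ be the $n\times n$ matrices with rows $\alpha^i$ and $\beta^i$, and let $x,y$ be $n\times n$ matrices of indeterminates. By (4), the product $\prod_im_{\alpha^i\beta^i}$ is the coefficient of $x^Py^Q$ in
$$\exp\Big(\sum_{j,l}z_{jl}(x^{\mathsf T}y)_{jl}\Big).$$
Applying $\theta$ to the part of this series of degree $np$ in $Z$ gives $\det(x)^p\det(y)^p$. So, up to a unit, $\theta(u_1\cdots u_n)$ is the coefficient of $x^P$ in $\det(x)^p$ times the coefficient of $y^Q$ in $\det(y)^p$. The entries of $P$ and $Q$ are less than $p$, so both coefficients are divisible by $p$.

For the second assertion let $P=Q$ be the sum of $t$ times the identity matrix and the permutation matrix of an $n$-cycle, and take each $U_i$ to be diagonal. The only permutations supported on $P$ are the identity and the cycle, so both coefficients are $\pm p$.

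(ii) We have $v_i\equiv u_i \bmod p$, and therefore
$$v_1\cdots v_n\equiv(1-n)u_1\cdots u_n+\sum_{i=1}^n v_i\prod_{j\ne i}u_j \mod p^2\mathbb Z[Z].$$
Since the values of $\theta$ are divisible by $p$, it is enough to show that $\theta$ vanishes on each $v_i\prod_{j\ne i}u_j$.

We work over $\mathbb Q$. This polynomial is a coefficient function of
$$\textstyle\bigwedge(\mathbb Q^n)^{\otimes t}\otimes S(\mathbb Q^n)^{\otimes(n-1)}.$$
The highest weights $\lambda$ of the constituents of the first factor satisfy $\lambda_1\le t$. By Pieri's rule, applied $n-1$ times, those of the whole product satisfy $\lambda_n\le t$. So $\det^p$ is not a constituent, and the required vanishing follows from Section 2.3. ∎

**Lemma 5.2.** *There is a product $f_n$ of $nt$ minors, of degree $np$, such that $\theta(f_n)$ is not divisible by $p^3$.*

*Proof.* Put $\Delta_i=z_{ii}z_{i+1,i+1}-z_{i,i+1}z_{i+1,i}$ and define
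$$f_2=\Delta_1^2\,z_{11}^{p-2}z_{22}^{p-2},\qquad f_{i+1}=\frac{f_i}{z_{ii}}\,\Delta_i\,z_{i+1,i+1}^{\,t}\quad(i\ge2).$$
Since $p\ge3$, the variable $z_{ii}$ is one of the factors of $f_i$. So $f_i$ is a product of $it$ minors and has degree $ip$. Two applications of (3) give
$$\theta_2(f_2)=p^2(p^2-1)\big((p-2)!\big)^2.$$

Write $g=f_i/z_{ii}$ and $w=z_{i+1,i+1}$. Let $\Omega_j$ be Cayley's operator for the leading $j\times j$ submatrix. Then
$$\Omega_{i+1}=\partial_{i+1,i+1}\Omega_i-\partial_{i,i+1}\partial_{i+1,i}\Omega_{i-1}+\cdots,$$
where each omitted term involves a variable of the last row or column which does not occur in $f_{i+1}$. Hence
$$\theta_{i+1}(gz_{ii}w^p)=p!\,\theta_i(f_i),\qquad
\theta_{i+1}(gz_{i,i+1}z_{i+1,i}w^t)=-t!\,p\,\Omega_i^t\Omega_{i-1}g.$$

The commutator of $\Omega_i^p$ with $z_{ii}$ is $p\,\Omega_i^t\Omega_{i-1}$, and $\Omega_i^pg=0$ for reasons of degree. So the second value is $-t!\,\theta_i(f_i)$. Subtracting, we get $\theta_{i+1}(f_{i+1})=(p+1)\,t!\,\theta_i(f_i)$. Thus
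$$\theta(f_n)=p^2(p^2-1)\big((p-2)!\big)^2\big((p+1)(p-1)!\big)^{n-2},\tag{6}$$
which is not divisible by $p^3$. ∎

## 6 Doty coalgebras of infinite global dimension

We write $A=A(\pi,np)=R_{nt}(np)$ and $D=D_{n,p}(np)$, and we let $S=A^*$ be the generalised Schur algebra. Let $V$ be the one dimensional module $\det^p$. An element $\xi\in S$ acts on $V$ by the scalar $\chi(\xi)=\xi(\det^p)$.

We call a linear form $\xi$ on $A$ *invariant* if it is fixed by $\mathrm{SL}_n\times\mathrm{SL}_n$. Equivalently, $s\xi=\xi s=\chi(s)\xi$ for all $s\in S$. By Proposition 4.3 (ii), applied to both rows and columns, every form which vanishes on $D$ is invariant.

Let $\Lambda$ be the $\mathbb Z_{(p)}$-span of the products of $nt$ minors of total degree $np$. By Section 2.2 (i) we have $A=K\otimes\Lambda$. Define $c$ by $\theta(\Lambda)=p^c\mathbb Z_{(p)}$. Lemma 5.2 gives $c\le2$. The reduction of $p^{-c}\theta$ is a non-zero invariant form on $A$, which we denote by $\bar\theta$.

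**Lemma 6.1.** *If $n\geq3$ then every invariant form on $A$ vanishes on $\det^p$.*

*Proof.* By Cayley's identity, $\theta(\det^p)=\prod_{j=0}^{n-1}(p+j)!/j!$. This is divisible by $p^n$, so $\chi(\bar\theta)=0$. If $\xi$ is invariant then
$$\chi(\xi)\bar\theta=\xi\bar\theta=\chi(\bar\theta)\xi=0,$$
and so $\chi(\xi)=0$. ∎

We can now prove our main result.

**Theorem 6.2.** *Let $p$ be odd, $n>1$ and $n\equiv1 \bmod p$. Then $D_{n,p}(np)$ has infinite global dimension. More precisely, its codimension $d$ in $A(\pi,np)$ is positive, and for $B=D_{n,p}(np)^*$ we have*
$$\dim\mathrm{Ext}^{2i}_B({\det}^p,{\det}^p)=d^{\,i}\qquad\text{for all } i\geq0.$$

*Proof.* The products $v_1\cdots v_n$ of Lemma 5.1 lie in $\Lambda$, and their reductions span $D$, by Lemma 3.1. Since $n\equiv1 \bmod p$, Lemma 5.1 shows that the value of $\theta$ on each of them is divisible by $p^3$. If $D=A$ then these products span $\Lambda$, by Nakayama's Lemma, and so $c\geq3$. This contradicts Lemma 5.2. Hence $d>0$.

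We have $B=S/I$, where $I$ is the $d$-dimensional ideal of forms vanishing on $D$. All elements of $I$ are invariant. So $I$ is a direct sum of $d$ copies of $V$ as a left module, and of $d$ copies of the dual module $V^*$ as a right module. Since $n\geq4$, Lemma 6.1 gives $IV=0$, so that $V$ is a $B$-module.

The module $V$ is both standard and costandard for the quasi-hereditary algebra $S$. Therefore
$$\mathrm{Tor}^S_j(V^*,V)\cong\mathrm{Ext}_S^j(V,V)^*=0\qquad\text{for } j>0.$$
From the sequence $0\to I\to S\to B\to0$ we now obtain isomorphisms of left $B$-modules
$$B\otimes_SV\cong V,\qquad\mathrm{Tor}_1^S(B,V)\cong I\otimes_SV\cong V^{\oplus d},\qquad\mathrm{Tor}_j^S(B,V)=0\quad(j\ge2).$$

Thus the change of rings spectral sequence
$$\mathrm{Tor}_i^B\big(V^*,\mathrm{Tor}_j^S(B,V)\big)\Longrightarrow\mathrm{Tor}_{i+j}^S(V^*,V)$$
has just two rows, and its abutment is zero in positive degrees. Its differentials are therefore isomorphisms
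$$\mathrm{Tor}_{i+2}^B(V^*,V)\cong\mathrm{Tor}_i^B(V^*,V)^{\oplus d}\qquad(i\ge0).$$
Since $V^*\otimes_BV$ is one dimensional, the result follows on taking duals. ∎

**Example 6.3.** Let $n=4$ and $p=3$. The polynomial
$$f_4=\Delta_1^2\Delta_2\Delta_3\,z_{11}z_{33}z_{44}^2$$
is a product of eight minors and has degree $12$. By (6) we have $\Omega^3f_4=4608=2^9\cdot3^2$. On the other hand, the value of $\Omega^3$ on each of the lifts $v_1v_2v_3v_4$ of the spanning elements of $D_{4,3}(12)$ is divisible by $27$.

## 7 The case $n=3$

We first show that only one degree needs attention.

**Lemma 7.1.** *If $C(3,3,3)$ is non-zero then it is non-zero in degree $3p$.*

*Proof.* Choose $N,k\le3$ with $N+k$ minimal such that $C=C(3,N,k)\ne0$. Then $N,k\ge2$. Let $r$ be the least degree in which $C$ is non-zero. By Proposition 4.3 we have $r\geq3p$.

Choose a vector in $C(r)$ which is a highest weight vector for both the column and row actions, with weights $\lambda$ and $\nu$ respectively. By the minimality of $N+k$ we have $\lambda_k>0$ and $\nu_N>0$. So Lemma 3.2 and its transpose give
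$$\lambda_k\ge p+k-3,\qquad\nu_N\ge p+N-3.\tag{7}$$
By the minimality of $r$, the vector is fixed by translations. Hence it is a highest weight vector for $\mathrm{GL}_{k+N}$, of weight
$$\mu=(3t-\lambda_k,\ldots,3t-\lambda_1,\nu_1,\ldots,\nu_N).$$
So $L(\mu)$ is a composition factor of $\nabla(\omega)$, where $\omega=((3t)^k,0^N)$.

Put $J=\{N-3,N-2,N-1\}$. These three integers are distinct modulo $p$. The first $k$ entries of $\omega+\rho$ lie in $3p+J$ and the others lie in $J$. By (7), the entries of $\mu+\rho$ lie between $p+N-3$ and $2p+N-1$. So, by linkage, each of them lies in $p+J$ or in $2p+J$.

Suppose that $b$ of them lie in $p+J$ and $b'$ in $2p+J$. They are distinct, so $b,b'\le3$. We have $b+b'=N+k$, and comparing sums gives $b+2b'=3k$. Thus $b=2N-k$ and $b'=2k-N$, which forces $N=k=b$.

The last $N$ entries of $\mu+\rho$ therefore lie in $p+J$. Hence $\nu_1\le p$ and $r\le Np$. Since $r\ge3p$, we get $N=k=3$ and $r=3p$. ∎

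**Lemma 7.2.** *Let $\lambda$ be a partition of $3p$ with at most three parts and $\lambda_1\le3t$. Then $\mathrm{Hom}_{\mathrm{SL}_3}(\nabla(\lambda),K)$ is zero unless $\lambda$ is $(p,p,p)$ or $(2p-2,p,2)$. In these two cases it has dimension at most one.*

*Proof.* By linkage we may assume that the entries of $\lambda+\rho$ have residues $0,1,2$ in some order. These entries are less than $3p$ and have sum $3p+3$. So their quotients on division by $p$ are $(1,1,1)$ or $(2,1,0)$.

In the first case $\lambda=(p,p,p)$. In the second, the pair $(b,b')=(\lambda_1-\lambda_2,\lambda_2-\lambda_3)$ is one of
$$(p-2,p-2),\quad(p,p-3),\quad(p+1,p-2),\quad(p,p),$$
or is obtained from one of these by exchanging the two entries. The first pair corresponds to $\lambda=(2p-2,p,2)$. By the graph automorphism it is enough to consider the four pairs displayed.

Let $x_i$ and $y_i$ be dual bases of $E$ and $E^*$, and put $q=\sum_i x_iy_i$. The flag variety of $\mathrm{SL}_3$ is the hypersurface $q=0$ in $\mathbb P^2\times\mathbb P^2$, and
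$$\nabla(\lambda)\cong(S^bE\otimes S^{b'}E^*)\big/q\,(S^{b-1}E\otimes S^{b'-1}E^*).$$
So the space in question embeds in $\mathrm{Hom}_{\mathrm{SL}_3}(S^bE,(S^{b'}E^*)^*)$.

We write weights of $\mathrm{SL}_3$ in terms of the fundamental weights. For $b'<p$ the module $(S^{b'}E^*)^*$ is simple, of highest weight $(b',0)$. This gives the bound for the first pair.

The composition factors of $S^pE$ are the Frobenius twist $E^F$ and $\bar S^pE$, of highest weights $(p,0)$ and $(p-2,1)$. Those of $S^{p+1}E$ are $E\otimes E^F$ and $\bar S^{p+1}E$, of highest weights $(p+1,0)$ and $(p-3,2)$. This disposes of the second and third pairs.

Finally let $b=b'=p$. The module $S^pE$ has simple socle and length two, so it has simple head. This head occurs once as a composition factor of $(S^pE^*)^*$. Hence, up to a scalar, the only invariant form on $S^pE\otimes S^pE^*$ is $x^\alpha y^\beta\mapsto\alpha!\,\delta_{\alpha\beta}$. Its value on $qx_1^ty_1^t$ is $p!+2\cdot t!$, which is non-zero in $K$. So it does not factor through $\nabla(\lambda)$. ∎

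**Theorem 7.3.** *For every prime $p$ and every $r$ we have $D_{3,p}(r)=A(\pi,r)$. In particular $D_{3,p}$ is quasi-hereditary and has finite global dimension.*

*Proof.* The case $p=2$ was noted in Section 3. For $p$ odd it is enough, by Lemma 7.1, to treat $r=3p$. We use the notation of Section 6.

By Section 2.2 (ii) and Lemma 7.2, the invariant forms on $A/K\det^p$ make up a space of dimension at most one. So, by Lemma 6.1, every invariant form on $A$ is a multiple of $\bar\theta$.

Put $A'=\det^2\cdot R_{3t-2}(3p-6)$. The sections of $A/A'$ are those with $\lambda_3\le1$, so $A/A'$ has no non-zero invariant form, by Lemma 7.2. Hence $\bar\theta$ does not vanish on $A'$. But $\theta(\det^2\cdot\, g)$ is divisible by $p^2$ for every integral form $g$ of degree $3p-6$, by (3). It follows that $c\geq2$, and so $c=2$.

Now $1-n=-2$ is prime to $p$. So Lemma 5.1 provides a product $v_1v_2v_3$ on which the value of $\theta$ is not divisible by $p^3$. Thus $\bar\theta$ does not vanish on $D$.

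A form on $A$ which vanishes on $D$ is invariant, hence a multiple of $\bar\theta$, and hence zero. We conclude that $D=A$. ∎

## 8 Further Remarks

For $n\le2$ the two ranges in Corollary 4.4 cover all degrees. So $D_{n,p}$ is quasi-hereditary for $n\le3$, and Example 6.3 has the least possible value of $n$. By Corollary 4.4, the degree $np$ in Theorem 6.2 is the least in which the global dimension is infinite.

We have not classified all the pairs $(n,p)$ for which $D_{n,p}$ has finite global dimension. The pairs left undecided are those with $p$ odd, $n\geq4$ and $n\not\equiv1 \bmod p$. For these only the degrees $np\le r\le n^2t-np$ are in question. In degree $np$, the second half of the proof of Theorem 6.2 applies to every $n\ge3$. It shows that $D_{n,p}(np)$ has finite global dimension if and only if it is equal to $A(\pi,np)$.
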